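\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\db}{\bar{\partial}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp inequalities for Toeplitz determinants]
{Sharp inequalities for Toeplitz determinants and their extremals,
without pluripotential theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Berman's theorem that the critical points of
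the adjoint Donaldson functional of an ample line bundle are global
maximizers, and that its smooth maximizers are critical and unique
modulo automorphisms. The Ding--Tian inequality and the Bando--Mabuchi
uniqueness theorem are special cases. All metrics in the proof are
smooth and no Monge--Amp\`ere equation is solved. Uniqueness is
obtained from the linearized equation at one critical point, by the
Hahn--Banach theorem and a contraction along the orbit of the
automorphism group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\omega$ be the round area form of total mass one on the
two-sphere. Onofri \cite{on} proved that every smooth function $u$
satisfies
\[
\log\int_{S^2}e^{-u}\omega\le-\int_{S^2}u\,\omega
+\frac14\int_{S^2}du\wedge d^cu,
\]
and that the extremals come from M\"obius transformations. Berman
\cite{b1} found the corresponding sharp bound for the determinant of
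the Toeplitz operator with symbol $e^{-u}$ on the polynomials of a
given degree, thereby settling Fang's refinement of a conjecture of
Gillet and Soul\'e. He deduced it from a theorem on ample line bundles
in any dimension, which also contains the uniqueness of
K\"ahler--Einstein metrics on Fano manifolds.

That theorem would follow quickly from Berndtsson's work \cite{bn1} if
any two K\"ahler potentials could be joined by a smooth geodesic. In
general they cannot, and most of the labour in the geodesic proofs goes
into extracting a flow of automorphisms from a geodesic of low
regularity. Our purpose is to give a proof in which this problem does
not arise.

\subsection{Setup}

Let $L$ be an ample line bundle on a compact connected complex manifold
$X$ of dimension $n$. Fix a smooth metric $e^{-\psi_0}$ on $L$ with
$\omega_0:=dd^c\psi_0>0$, where $dd^c=\frac{i}{2\pi}\partial\db$.
Function spaces consist of real functions. For $u\in C^\infty(X)$ put
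\[
\omega_u=\omega_0+dd^cu,\qquad
\mu_u=\frac{\omega_u^n}{\int_X\omega_0^n},
\]
and let $\cH=\{u\in C^\infty(X):\omega_u>0\}$. The smooth elements of
its $L^1$-closure $\overline\cH$ are those with $\omega_u\ge0$, and
these are the only elements of $\overline\cH$ that we shall use.

Sections of $L+K_X$ are $L$-valued $(n,0)$-forms, with the scalar
products
\[
\langle s,s'\rangle_u=i^{n^2}\int_Xs\wedge\overline{s'}\,e^{-\psi_0-u}.
\]
Let $s_1,\dots,s_N$ be a basis of $H^0(X,L+K_X)$, orthonormal for
$u=0$. The functional to be studied is $\cF=\cE-\cL$, where
\[
\cE(u)=\frac{1}{(n+1)\int_X\omega_0^n}\sum_{j=0}^n
\int_Xu\,\omega_u^j\wedge\omega_0^{n-j},\qquad
\cL(u)=-\frac1N\log\det\big(\langle s_a,s_b\rangle_u\big).
\]
Adding a constant $c$ to $u$ adds $c$ to both $\cE$ and $\cL$. We call
$u$ \emph{critical} if $u\in\cH$ and $d\cF_u=0$.

Let $G$ be the identity component of the Lie group of holomorphic
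automorphisms of the total space of $L$ that map fibres linearly onto
fibres. An element $g\in G$ covers an automorphism of $X$, also written
$g$, and acts on $\cH$ by
\[
g^\#u:=g^*(\psi_0+u)-\psi_0=u\circ g+g^\#0,\qquad (gh)^\#=h^\#g^\#.
\]
The scalars $\C^*\subset G$ act by adding constants, and
$\Aut_0(X,L)=G/\C^*$.

\subsection{Statement of the main result}

\begin{thm}[Berman {\cite[Theorem 1]{b1}}]\label{thm:main}
Suppose that $L$ is ample and $L+K_X$ is globally generated.
\begin{itemize}
\item[(a)] Every critical point is an absolute maximizer of $\cF$ on
$\cH$.
\item[(b)] Every smooth maximizer of $\cF$ on $\overline\cH$ belongs to
$\cH$ and is critical.
\item[(c)] Any two critical points, and hence any two smooth maximizers
on $\overline\cH$, agree up to an additive constant and the action of
$\Aut_0(X,L)$.
\end{itemize}
\end{thm}

\subsection{Relations to previous results}

For $L=-K_X$ the critical points are the K\"ahler--Einstein potentials.
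Then (a) is due to Ding and Tian \cite{dt}, and (c) to Bando and
Mabuchi \cite{bm}, who used the continuity method. Berman's proof
\cite{b1,b2} joins two maximizers by a weak geodesic and shows that it
is smooth. It relies on Bedford--Taylor theory, on second order
estimates for geodesics (those of Chen \cite{ch}, or those of Berman
and Demailly), on the differentiability of the energy of
plurisubharmonic envelopes \cite{bbo}, and on regularity theory of
Evans--Krylov type.

Berndtsson \cite{bn2} simplified the argument for $L=-K_X$, and
extended part of his results to other bundles. He needs only a bounded
geodesic. He regularizes it, solves an adjoint $\db$-equation at each
time, passes to a weak limit, and shows that the resulting vector
fields are holomorphic in both space and time. This method also treats
singular solutions, which we do not consider; see \cite{lswz} for a
recent and very general form of it. A different limiting argument, with
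eigenfunctions along Chen's $\epsilon$-geodesics, was given by L.~Li
\cite{ll}.

Several of our ingredients are borrowed, although we include their
proofs. Lemma \ref{lem:hess} and the convexity it implies are
Berndtsson's \cite{bn1} (see also the appendix of \cite{b1}). The
explicit paths in Proposition \ref{prop:support} are the Bergman
geodesics of Donaldson \cite{do} and Phong--Sturm \cite{ps}, and the
approximation of $\cE$ by Gram determinants is in \cite{do,bbo}.
C.~Li \cite{cl} used the initial slope along such paths to bound the
K-energy from below. Lemma \ref{lem:kernel} is the adjoint form of
Matsushima's classical argument \cite{ma}; compare \cite{b2}. The idea
of applying a convexity inequality at a small perturbation of a
critical point is taken from the uniqueness proof of Berman and
Berndtsson \cite{bb}. Like Bando and Mabuchi, they first select a point
of the orbit by minimizing a proper auxiliary functional. What appears
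to be new here is the separation and contraction argument of
Section \ref{sub:unique}, and the observation that uniqueness requires
nothing from geodesics beyond Proposition \ref{prop:support}.

\subsection{Concerning the proof}

In place of a geodesic from $0$ to $u$ we use one bounded function $v$,
which plays the role of its initial velocity. It satisfies
\[
\min u\le v\le u,\qquad \int_Xv\,\mu_0=\cE(u),\qquad
\cF(u)-\cF(0)\le d\cF_0(v).
\]
This gives (a) at once. If $0$ and $u$ are both critical and
$\cE(u)=0$, the Hahn--Banach theorem allows us to take $v$ in the
kernel of the Hessian of $\cF$ at $0$. Such a $v$ generates a flow of
automorphisms, which moves $u$ to a function with the same values as
$u-tv+O(t^2)$. Since $u-tv\ge(1-t)u$, this shrinks $-\min u$ by a fixed
factor, and iterating moves $u$ to $0$. Part (b) is an open-and-closed
argument.

The analytic tools taken for granted are linear and classical: elliptic
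theory and the Hodge decomposition on a compact manifold, the
Bochner--Kodaira identity \eqref{eq:bk}, and weak compactness and
separation in a Hilbert space. There are no weak geodesics, products of
currents, regularizations or nonlinear a priori estimates.

\subsection*{Organization}

Section 2 computes the derivatives of the functionals and constructs
the function $v$. Section 3 proves Theorem \ref{thm:main}. The leading
term of the Bergman kernel asymptotics is used in Section 2, and its
short standard proof is recalled in the appendix.

\section{Preliminaries: the functionals and Bergman paths}

\subsection{First derivatives}

Consider the matrix of top degree forms
$\sigma_{ab}=i^{n^2}s_a\wedge\bar s_b\,e^{-\psi_0}$ and the Gram matrix
$H_u=\int_Xe^{-u}\sigma$. Integration by parts and the formula
$d\log\det H=\tr(H^{-1}dH)$ give, for all $u,w\in C^\infty(X)$,
\begin{equation}\label{eq:first}
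d\cE_u(w)=\int_Xw\,\mu_u,\qquad d\cL_u(w)=\int_Xw\,\beta_u,\qquad
\beta_u:=\frac1N\tr(H_u^{-1}\sigma)\,e^{-u}.
\end{equation}
Thus $u\in\cH$ is critical if and only if $\mu_u=\beta_u$. The
\emph{Bergman measure} $\beta_u$ is independent of the basis. It is a
smooth volume form, everywhere positive because $L+K_X$ is globally
generated. Both $\cL(u)$ and the density of $\beta_u$ are continuous in
$u$ for uniform convergence.

The measures $\mu_u$ and $\beta_u$ are intrinsically attached to the
weight $\psi_0+u$. This has two consequences. First, any $u_0\in\cH$
may be moved to the origin by replacing $\psi_0$ with $\psi_0+u_0$,
which changes $\cE$ and $\cL$ only by constants. Second,
$\mu_{g^\#u}=g^*\mu_u$ and $\beta_{g^\#u}=g^*\beta_u$ for $g\in G$, so
$G$ preserves the set of critical points. Integrating \eqref{eq:first}
along segments we also get
\begin{equation}\label{eq:energy}
\cE(u)=\int_0^1\!\!\int_Xu\,\mu_{su}\,ds,\qquad
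\cE(g^\#u)=\cE(u)+\cE(g^\#0).
\end{equation}

\subsection{The second derivative of $\cL$}

Since $H_0$ is the identity matrix, \eqref{eq:first} gives
\begin{equation}\label{eq:dbeta}
\frac{d}{d\epsilon}\Big|_{\epsilon=0}\beta_{\epsilon w}
=-w\beta_0+\frac1N\sum_{a,b}\Big(\int_Xw\,\sigma_{ba}\Big)\sigma_{ab}.
\end{equation}
For $u\in\cH$ we measure lengths in the K\"ahler metric
$(\psi_{p\bar q})$, where $\psi=\psi_0+u$. Thus
$|\db v|_u^2=\psi^{p\bar q}v_pv_{\bar q}$, and the complex gradient of
$v$ is $V=\psi^{p\bar q}v_{\bar q}\,\partial/\partial z_p$.

\begin{lem}\label{lem:hess}
For $u\in\cH$ and $v\in C^\infty(X)$,
\[
-d^2\cL_u(v,v)\le\int_X|\db v|_u^2\,\beta_u.
\]
If equality holds, the complex gradient of $v$ is holomorphic.
\end{lem}

\begin{proof}
We may take $u=0$. As the K\"ahler metric is the curvature of $L$, the
Bochner--Kodaira identity (see \cite[\S1]{si} or \cite[\S1.4]{mm}) for
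a smooth $(0,1)$-form $\alpha$ with values in $L+K_X$ reads
\begin{equation}\label{eq:bk}
\|\db\alpha\|^2+\|\db^*\alpha\|^2=\|\nabla^{0,1}\alpha\|^2+\|\alpha\|^2,
\end{equation}
where $\nabla^{0,1}$ is the $(0,1)$-part of the covariant derivative.
Let $f$ be a smooth section of $L+K_X$ orthogonal to the holomorphic
sections. By the Hodge decomposition, $f=\db^*\alpha$ with $\alpha$
smooth and $\db\alpha=0$. Then
$\langle\db f,\alpha\rangle=\|f\|^2=\|\nabla^{0,1}\alpha\|^2+\|\alpha\|^2$,
and expanding the square gives H\"ormander's estimate with its
remainder:
\begin{equation}\label{eq:horm}
\|\db f\|^2-\|f\|^2=\|\db f-\alpha\|^2+\|\nabla^{0,1}\alpha\|^2\ge0.
\end{equation}

Apply this to $f_a=vs_a-\Pi(vs_a)$, where $\Pi$ is the orthogonal
projection onto the holomorphic sections. We have
$\db f_a=\db v\otimes s_a$, so
$\frac1N\sum_a\|\db f_a\|^2=\int_X|\db v|_0^2\,\beta_0$. On the other
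hand, by \eqref{eq:dbeta},
\[
-d^2\cL_0(v,v)=\int_Xv^2\beta_0
-\frac1N\sum_{a,b}|\langle vs_a,s_b\rangle_0|^2
=\frac1N\sum_a\|f_a\|^2.
\]
This proves the inequality. In the case of equality, \eqref{eq:horm}
gives $0=\nabla^{0,1}\db f_1=(\nabla^{0,1}\db v)\otimes s_1$. Hence
$\nabla^{0,1}\db v$ vanishes on a dense set, and so everywhere. Raising
an index gives $\db V=0$.
\end{proof}

Suppose that $\phi_t$ is a smooth path in $\cH$ and that
$\psi_0(z)+\phi_{\tau+\bar\tau}(z)$ is plurisubharmonic in $(\tau,z)$.
The semipositivity of its complex Hessian says that
$\ddot\phi_t\ge|\db\dot\phi_t|^2_{\phi_t}$. By the lemma,
\begin{equation}\label{eq:convex}
\frac{d^2}{dt^2}\cL(\phi_t)
=\int_X\ddot\phi_t\,\beta_{\phi_t}
+d^2\cL_{\phi_t}(\dot\phi_t,\dot\phi_t)\ge0.
\end{equation}

\subsection{Bergman paths}

For $u\in\cH$ and large $k$, give the $N_k$-dimensional space
$H^0(X,kL)$ the norm
$\|S\|_{k,u}^2=\int_X|S|^2e^{-k(\psi_0+u)}\mu_0$. In terms of an
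orthonormal basis, put
$\rho_k(u)=N_k^{-1}\sum_j|S_j|^2e^{-k(\psi_0+u)}$. Then
$\rho_k(u)\mu_0$ is a probability measure, and for each fixed $u\in\cH$
\begin{equation}\label{eq:tian}
\rho_k(u)\longrightarrow\mu_u/\mu_0\quad\text{uniformly on $X$ as }
k\to\infty.
\end{equation}
This goes back to Tian \cite{ti} and Bouche \cite{bo}. It is derived
from \eqref{eq:horm} in the appendix.

\begin{prop}\label{prop:support}
For any $u_0,u\in\cH$ there is $v\in L^\infty(X)$ such that
\begin{itemize}
\item[(i)] $\min(u-u_0)\le v\le u-u_0$ almost everywhere,
\item[(ii)] $\int_Xv\,\mu_{u_0}=\cE(u)-\cE(u_0)$,
\item[(iii)] $\cF(u)-\cF(u_0)\le\int_Xv\,(\mu_{u_0}-\beta_{u_0})$.
\end{itemize}
\end{prop}

\begin{proof}
We may take $u_0=0$. Let $kL$ be very ample. Choose a basis $(S_j)$ of
$H^0(X,kL)$ that is orthonormal for $\|\cdot\|_{k,0}$ and orthogonal
for $\|\cdot\|_{k,u}$. Write $\|S_j\|_{k,u}^2=e^{-k\lambda_j}$, and note
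that $\lambda_j\ge\min u$. Set
\[
\phi_t=\frac1k\log\Big(\frac1{N_k}\sum_j
e^{tk\lambda_j}|S_j|^2e^{-k\psi_0}\Big),\qquad
v_k=\dot\phi_0=\frac{\sum_j\lambda_j|S_j|^2}{\sum_j|S_j|^2}.
\]
This is a smooth path in $\cH$, and \eqref{eq:convex} applies to it
because $\log\sum_j|e^{\tau k\lambda_j}S_j|^2$ is plurisubharmonic.
Thus $\phi_t(x)$ and $\cL(\phi_t)$ are both convex in $t$, and so
\begin{equation}\label{eq:vk}
\min u\le v_k\le\phi_1-\phi_0,\qquad
\int_Xv_k\,\beta_{\phi_0}\le\cL(\phi_1)-\cL(\phi_0).
\end{equation}
By \eqref{eq:tian}, the endpoints $\phi_0=\frac1k\log\rho_k(0)$ and
$\phi_1=u+\frac1k\log\rho_k(u)$ tend uniformly to $0$ and $u$.

Next let $\Gamma(s)$ be the Gram matrix of $(S_j)$ for
$\|\cdot\|_{k,su}$. As in \eqref{eq:first}, the derivative of
$-(kN_k)^{-1}\log\det\Gamma(s)$ is $\int_Xu\rho_k(su)\mu_0$, which is
bounded by $\max|u|$. By \eqref{eq:tian}, dominated convergence and
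\eqref{eq:energy},
\begin{equation}\label{eq:mean}
\int_Xv_k\,\rho_k(0)\mu_0=\frac1{N_k}\sum_j\lambda_j
=\int_0^1\!\!\int_Xu\,\rho_k(su)\mu_0\,ds\longrightarrow\cE(u).
\end{equation}

The $v_k$ are uniformly bounded, so a subsequence has a weak limit $v$
in $L^2(\mu_0)$. The densities $\rho_k(0)$ and $\beta_{\phi_0}/\mu_0$
tend uniformly to $1$ and $\beta_0/\mu_0$. Hence \eqref{eq:mean} gives
(ii), while \eqref{eq:vk} gives (i) and
$\int_Xv\beta_0\le\cL(u)-\cL(0)$. Subtracting this from (ii) gives
(iii).
\end{proof}

\section{Proof of the main result}

\subsection{Critical points are maximizers}

If $u_0$ is critical, the right hand side of
Proposition \ref{prop:support}(iii) vanishes for every $u\in\cH$. This
proves (a).

\subsection{Smooth maximizers are critical}

Let $u$ be a smooth maximizer on $\overline\cH$. Since $\omega_u\ge0$,
the open set $\Omega=\{\omega_u>0\}$ equals $\{\mu_u>0\}$. It is not
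empty, as $\mu_u$ has mass one. If $w\in C_c^\infty(\Omega)$, then
$u+\epsilon w\in\overline\cH$ for small $\epsilon$ of either sign, so
$d\cF_u(w)=0$. Hence $\mu_u=\beta_u$ on $\Omega$, and by continuity on
its closure. But $\beta_u$ is everywhere positive, so $\Omega$ is
closed. Therefore $\Omega=X$, which proves (b).

\subsection{The linearized equation}

From now on we assume, as we may, that $0$ is critical. Put
$\mu=\mu_0=\beta_0$, and define an operator $D$ on $C^\infty(X)$ by
\begin{equation}\label{eq:D}
\mu_{\epsilon w}-\beta_{\epsilon w}
=\big(\epsilon Dw+O(\epsilon^2)\big)\mu.
\end{equation}
For fixed $w$ the error is uniform on $X$. By \eqref{eq:dbeta},
\[
Dw=\Delta w+w-\frac1N\sum_{a,b}
\Big(\int_Xw\,\sigma_{ba}\Big)\frac{\sigma_{ab}}{\mu},
\qquad \Delta w=\psi_0^{p\bar q}w_{p\bar q}.
\]
Let $\cK$ be the orthogonal complement of $D(C^\infty(X))$ in
$L^2(\mu)$.

\begin{lem}\label{lem:kernel}
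The space $\cK$ is finite dimensional and consists of smooth functions.
There is a linear map $v\mapsto\xi_v$ from $\cK$ to the Lie algebra of
$G$ such that $g_t=\exp(t\xi_v)$ satisfies
\begin{equation}\label{eq:flow}
\frac{d}{dt}\,g_t^\#0=v\circ g_t,\qquad
\frac{d}{dt}\,(v\circ g_t)=|\db v|_0^2\circ g_t.
\end{equation}
\end{lem}

\begin{proof}
The operator $D$ is symmetric in $L^2(\mu)$, so each $v\in\cK$ solves
$Dv=0$ as a distribution. Thus $(\Delta+1)v$ lies in a fixed finite
dimensional space of smooth functions, and the first assertion follows
from the ellipticity of $\Delta+1$. Since $\mu=\beta_0$,
\[
0=\int_Xv\,Dv\,\mu=-\int_X|\db v|_0^2\,\beta_0-d^2\cL_0(v,v).
\]
By Lemma \ref{lem:hess} the complex gradient $V$ of $v$ is holomorphic.

To lift $V$ to $L$, let $\zeta$ be a local fibre coordinate. Then
$\Psi=\psi_0-\log|\zeta|^2$ is a global function off the zero section,
and $g^\#0=\Psi\circ g-\Psi$. The local function $V\psi_0-v$ is
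holomorphic, because $V^p(\psi_0)_{p\bar q}=v_{\bar q}$. Hence
\[
\widetilde V=V+(V\psi_0-v)\,\zeta\frac{\partial}{\partial\zeta}
\]
is a holomorphic lift of $V$, linear on the fibres. It is the only lift
of type $(1,0)$ with $\widetilde V\Psi=v$, so it is globally defined.
Its real part $\xi_v$ satisfies $\xi_v\Psi=v$ and
$\xi_vv=|\db v|_0^2$, which is \eqref{eq:flow}.
\end{proof}

\subsection{Uniqueness}\label{sub:unique}

Let $\cM$ be the set of critical points $u$ with $\cE(u)=0$, and put
$m(u)=-\min u$. By the first formula in \eqref{eq:energy}, for
$u\in\cM$ we have $m(u)\ge0$, with equality only if $u=0$. To prove (c)
we must show that every $u\in\cM$ is carried to $0$ by an element of
$G$.

\medskip
\noindent\emph{Step 1: for each $u\in\cM$ the space $\cK$ meets the set}
\[
\cC=\Big\{v\in L^2(\mu):\ -m(u)\le v\le u,\ \ \int_Xv\,\mu=0\Big\}.
\]
Fix $w\in C^\infty(X)$. For small $\epsilon>0$ apply
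Proposition \ref{prop:support} to $u_0=\epsilon w$ and $u$, obtaining
uniformly bounded functions $v_\epsilon$. By (a), $u$ is a maximizer,
so (iii) and \eqref{eq:D} give
\[
0\le\cF(u)-\cF(\epsilon w)
\le\epsilon\int_Xv_\epsilon\,Dw\,\mu+O(\epsilon^2).
\]
Divide by $\epsilon$ and let $v$ be a weak limit of $v_\epsilon$ along
a sequence $\epsilon\to0$. By (i) and (ii), $v\in\cC$. Thus
\begin{equation}\label{eq:each}
\text{for every $w\in C^\infty(X)$ there is $v\in\cC$ with }
\int_Xv\,Dw\,\mu\ge0.
\end{equation}

The set $\cC$ is nonempty, convex and weakly compact. If it were
disjoint from the closed subspace $\cK$, the Hahn--Banach theorem would
give $f\in\cK^\perp$ with $\sup_{v\in\cC}\int_Xvf\mu<0$. Now
$\cK^\perp$ is the closure of $D(C^\infty(X))$ and $\cC$ is bounded, so
we could take $f$ of the form $Dw$. This contradicts \eqref{eq:each}.

\medskip
\noindent\emph{Step 2: there is a constant $A$, independent of
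$u\in\cM$, such that for $v\in\cK\cap\cC$ and $0\le t\le1$ the function
$u'=\exp(-t\xi_v)^\#u$ satisfies}
\begin{equation}\label{eq:contract}
u'\in\cM,\qquad m(u')\le(1-t)\,m(u)+At^2m(u)^2.
\end{equation}
Since $v\ge-m(u)$ and $v$ has mean zero, $\int_X|v|\mu\le2m(u)$. Fix a
Euclidean norm on the Lie algebra of $G$. As $\cK$ is finite
dimensional and does not depend on $u$, there is a constant $A$,
independent of $u$, with
\begin{equation}\label{eq:size}
\max_X|\db v|_0^2\le A\,m(u)^2,\qquad|\xi_v|\le A\,m(u).
\end{equation}
Let $g_t=\exp(t\xi_v)$. By \eqref{eq:flow},
\[
\frac{d}{dt}\cE(g_t^\#0)=\int_X(v\circ g_t)\,g_t^*\mu=\int_Xv\,\mu=0
\]
for all real $t$. So $g_{-t}^\#$ preserves $\cE$ by \eqref{eq:energy},
and $u'\in\cM$. Moreover \eqref{eq:flow}, \eqref{eq:size} and Taylor's
formula give $g_t^\#0\le tv+At^2m(u)^2$. Using $g_t^\#u'=u$ and then
$v\le u$, we obtain
\[
u'\circ g_t=u-g_t^\#0\ge u-tv-At^2m(u)^2\ge(1-t)u-At^2m(u)^2.
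\]
Taking the minimum over $X$ proves \eqref{eq:contract}.

\medskip
\noindent\emph{Step 3: iteration.}
Given $u\in\cM$, fix $t\in(0,1]$ with $At\,m(u)\le\frac12$. Starting
from the identity $h_0$, define $h_{j+1}=h_j\exp(-t\xi_{v_j})$, where
$v_j$ is provided by Step 1 for $h_j^\#u$. By \eqref{eq:contract} and
induction,
\[
h_j^\#u\in\cM,\qquad m(h_j^\#u)\le(1-t/2)^j\,m(u).
\]
Give $G$ the left invariant Riemannian metric defined by our norm. By
\eqref{eq:size}, the distance from $h_j$ to $h_{j+1}$ is at most
$t|\xi_{v_j}|\le tA(1-t/2)^jm(u)$, which is summable. A left invariant
metric is complete, so $h_j$ converges to some $h\in G$. Then
$h_j^\#u\to h^\#u$ smoothly, so $h^\#u\in\cM$ and $m(h^\#u)=0$. Hence
$h^\#u=0$. This proves (c) and completes the proof of
Theorem \ref{thm:main}.\qed

\section{Appendix}

\subsection{The leading term of the Bergman kernel}

We prove \eqref{eq:tian} by Tian's method of peak sections. Put
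$\psi=\psi_0+u$ and $\|\cdot\|=\|\cdot\|_{k,u}$. By the Cauchy--Schwarz
inequality,
\[
B_k(x):=N_k\,\rho_k(u)(x)=\sup_{0\ne S\in H^0(X,kL)}
\frac{|S(x)|^2e^{-k\psi(x)}}{\|S\|^2}.
\]
Choose coordinates centred at $x$ and a frame of $L$ in which
$\psi=|z|^2+O(|z|^3)$ and $\mu_0=a(x)(1+O(|z|))\,d\lambda$, where
$d\lambda$ is Lebesgue measure. By compactness these estimates, and all
those below, can be made uniform in $x$. Let $r=k^{-2/5}$, so that
$kr^3\to0$ and $kr^2=k^{1/5}$, and put $c_k=a(x)(\pi/k)^n$.

On the ball $|z|<r$ we have
$e^{-k\psi}\mu_0=(1+o(1))\,a(x)e^{-k|z|^2}d\lambda$. The sub-mean value
inequality on spheres therefore gives
\begin{equation}\label{eq:submean}
\|S\|^2\ge(1-o(1))\,c_k\,|S(0)|^2
\end{equation}
for every smooth section $S$ of $kL$ that is holomorphic on $|z|<r/2$.
In particular $B_k(x)\le(1+o(1))/c_k$.

For the opposite bound take a smooth cut-off $0\le\chi\le1$, equal to
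$1$ on $[0,\frac12]$ and supported in $[0,1)$. Regard $f=\chi(|z|/r)$
as a section of $kL$ by means of the frame. Then
$\|f\|^2\le(1+o(1))c_k$, and $\|\db f\|^2=O(r^{-2}e^{-kr^2/4})$ decays
faster than any power of $k$, forms being measured by $\omega_0$. Write
$kL=(kL-K_X)+K_X$ and give $-K_X$ the metric induced by $\mu_0$. For
large $k$ the curvature of $kL-K_X$ dominates $\omega_0$. So
\eqref{eq:horm}, applied with this bundle in place of $L$, shows that
$\|f-\Pi f\|$ also decays faster than any power of $k$. Here $\Pi$ is
the projection onto $H^0(X,kL)$. Applying \eqref{eq:submean} to
$f-\Pi f$ gives $(\Pi f)(0)=1+o(1)$. Since $\|\Pi f\|\le\|f\|$, we get
$B_k(x)\ge(1-o(1))/c_k$.

Finally, $\omega_u^n/n!=\pi^{-n}d\lambda$ at $x$. We have thus shown
that $k^{-n}B_k\mu_0\to\omega_u^n/n!$ uniformly. Integration gives
$k^{-n}N_k\to\int_X\omega_0^n/n!$, and division gives \eqref{eq:tian}.

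\end{document}
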